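\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rk}{rk}

\title[A one-bridge unknot suffices]{A one-bridge unknot suffices to equate\\ bridge number and meridional rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blair, Kjuchukova and Pfaff proved that a link $L$ in $b$-bridge position, $b>1$, can be enlarged by an unknot $U$ so that the bridge number, the meridional rank and the group rank of $L\cup U$ all equal $2b-1$. We give an elementary proof, which consists of one substitution in a braid word and a count of homomorphisms to $S_3$. It shows that $2b-1$ may be replaced by any integer greater than the bridge number of $L$, and this range is optimal.
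\end{abstract}

\maketitle

\section{Introduction}

For a link $L\subset S^3$, write $\beta(L)$ for the bridge number, $\mu(L)$ for the least number of meridians generating $\pi_1(S^3\setminus L)$, and $\rk(L)$ for the least number of arbitrary elements generating this group. The meridians at the local maxima of a bridge position are generators, so
\begin{equation}\label{eq:chain}
\rk(L)\leq\mu(L)\leq\beta(L).
\end{equation}
Cappell and Shaneson's meridional rank conjecture \cite[Problem~1.11]{Kirby} predicts that the second inequality is never strict. Known cases include Montesinos links \cite{BZ}, torus links \cite{RZ}, twisted links and various arborescent links \cite{BBK,BBKM}, and iterated untwisted Whitehead doubles of two-bridge knots \cite{GGLW}. Blair, Kjuchukova and Pfaff showed that one extra unknotted component can always turn both inequalities into equalities.

\begin{theorem}[{\cite[Theorem~1.1]{BKP}}]\label{thm:BKP}
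If $L\subset S^3$ is a link in $b$-bridge position and $b>1$, then $S^3\setminus L$ contains an unknot $U$ with
\[
\beta(L\cup U)=\mu(L\cup U)=\rk(L\cup U)=2b-1.
\]
\end{theorem}

We give a short proof of a stronger statement.

\begin{theorem}\label{thm:main}
If $L\subset S^3$ is a link and $n>\beta(L)$ is an integer, then $S^3\setminus L$ contains an unknot $U$ with
\[
\beta(L\cup U)=\mu(L\cup U)=\rk(L\cup U)=n.
\]
\end{theorem}

Theorem~\ref{thm:BKP} is the case $n=2b-1$, since $2b-1>b\geq\beta(L)$. The condition $n>\beta(L)$ is necessary, because erasing $U$ from a bridge position of $L\cup U$ removes at least one local maximum.

The proof in \cite{BKP} redraws $L$ as a special kind of plat, called a fishnet, weaves through it an unknot with $b-1$ bridges, and maps the group of the resulting link onto a Coxeter group, following \cite{BBK}. The meridional rank is then bounded by a result on reflection subgroups \cite{FT}, or by a symmetric quotient. The bound on the group rank takes a further quotient and an argument from \cite{KZ}. We borrow from \cite{BKP} the idea of working with plats and letting $U$ pass $L$ in triples of half-twists. However, we start from an arbitrary plat, our unknot has one bridge and no self-crossings, and a single count bounds all three invariants. Fishnets and results on ranks of Coxeter groups are not needed. Beyond \eqref{eq:chain}, we assume only the Wirtinger presentation and the fact that a link in $k$-bridge position is isotopic to a plat on $2k$ strands.

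\begin{definition}\label{def:trivial}
A \emph{word on $2n$ strands} is a word $\zeta$ in the braid generators $\sigma_1^{\pm1},\dots,\sigma_{2n-1}^{\pm1}$, drawn from top to bottom. Its \emph{plat closure} $\widehat\zeta$ is obtained by joining positions $2j-1$ and $2j$ by a cap at the top and a cup at the bottom, for $j=1,\dots,n$. We call $\zeta$ \emph{$3$-trivial} if it can be reduced to the empty word by successively deleting subwords of the form $\sigma_i^{3}$ or $\sigma_i^{-3}$.
\end{definition}

\begin{proposition}\label{prop:count}
If $\zeta$ is a $3$-trivial word on $2n$ strands, then $\beta(\widehat\zeta\,)=\mu(\widehat\zeta\,)=\rk(\widehat\zeta\,)=n$.
\end{proposition}

The ingredients of this proposition are classical: they are Fox's $3$-colorings, their invariance under $3$-moves, and their interpretation as homomorphisms to $S_3$. See Przytycki \cite[Corollary~1.7, Lemmas~1.9, 3.10 and~3.11]{Prz}. Our contribution is the substitution \eqref{eq:tau} below, which makes any word $3$-trivial by moving one additional strand. A related phenomenon is that braids moving a single strand have large image under the Burau representation at $t=-1$, which governs Fox colorings \cite[Section~5]{BM}. We will not use that result.

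Proposition~\ref{prop:count} is proved in Section~\ref{sec:count}, and the unknot is constructed in Section~\ref{sec:proof}.

\section{Three-Colorings of Plats}\label{sec:count}

Let $T$ be the set of the three transpositions in $S_3$. A \emph{coloring} of a link diagram labels the arcs by elements of $T$ so that, at each crossing, the labels of the two underarcs are conjugate by the label of the overarc. Transpositions are their own inverses, so this is the Wirtinger relation for any orientation of the link. Colorings are therefore the same as homomorphisms from the link group to $S_3$ which send every Wirtinger generator into $T$.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The plat $\widehat\zeta$ has $n$ local maxima, so by \eqref{eq:chain} it is enough to show that $\rk(\widehat\zeta\,)\geq n$.

Labels at the top of a braid diagram propagate uniquely downward. The letter $\sigma_i$ changes the labels in positions $i,i+1$ by the bijection
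\[
(x,y)\longmapsto(xyx,\,x),
\]
and $\sigma_i^{-1}$ changes them by its inverse. This bijection fixes $(x,x)$, and if $T=\{x,y,z\}$ it sends
\[
(x,y)\longmapsto(z,x)\longmapsto(y,z)\longmapsto(x,y).
\]
Thus deleting a subword $\sigma_i^{\pm3}$ has no effect on the labels which arrive at the bottom. As $\zeta$ is $3$-trivial, the labels at its bottom are the same as those at its top, position by position.

Now label the $n$ caps arbitrarily. Positions $2j-1$ and $2j$ carry equal labels at the top, hence also at the bottom, so the labels match along the cups. We obtain $3^n$ colorings, and with them $3^n$ distinct homomorphisms from $G=\pi_1(S^3\setminus\widehat\zeta\,)$ to $S_3$.

If $g\in G$ is a word of length $\ell$ in the Wirtinger generators and their inverses, then each of these homomorphisms sends $g$ to one of the three permutations of sign $(-1)^\ell$. A homomorphism is determined by its values on a generating set. So if $G$ is generated by $r$ elements, then $3^n\leq3^r$, and $r\geq n$.
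\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $m=2n-2$, so that $m\geq2\beta(L)$. We write $L$ as a plat on $m$ strands and then add two strands, which will close up to form $U$.

\medskip
\noindent\emph{Step one.} After an ambient isotopy, $L$ is the plat closure of a word on $2\beta(L)$ strands. Replacing a word $v$ on $2k$ strands by the word $v\sigma_{2k}$ on $2k+2$ strands changes the plat closure by a Reidemeister~I move. We may therefore assume that $L=\widehat w$ for a word
\[
w=\sigma_{i_1}^{e_1}\cdots\sigma_{i_s}^{e_s},\qquad 1\leq i_j<m,\quad e_j=\pm1,
\]
on $m$ strands.

\medskip
\noindent\emph{Step two.} Draw these $m$ strands in black, and add two blue strands on the right, in positions $m+1$ and $m+2=2n$. For $1\leq i<m$, set $c_i=\sigma_m^3\sigma_{m-1}^3\cdots\sigma_{i+1}^3$ and
\begin{equation}\label{eq:tau}
\tau_i=\bigl(c_i\,\sigma_i^2\,c_i^{-1}\bigr)\,\sigma_i.
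\end{equation}
Figure~\ref{fig:tau} shows an example. Substituting $\tau_i$ for $\sigma_i$ throughout $w$ gives a word on $2n$ strands,
\[
\zeta=\tau_{i_1}^{e_1}\cdots\tau_{i_s}^{e_s}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=9mm,y=-6.5mm]
\draw[thick] (1,0)--(1,7) (2,0)--(2,7) (3,0)--(3,2) (3,4)--(3,7)
  (4,0)--(4,1) (4,2)--(4,4) (4,5)--(4,7) (5,1)--(5,5);
\draw[ultra thick,cyan] (5,0)--(5,1) (4,1)--(4,2) (3,2)--(3,4)
  (4,4)--(4,5) (5,5)--(5,7) (6,0)--(6,7);
\foreach \x/\y/\tw in {4.5/1/3,3.5/2/3,2.5/3/2,3.5/4/-3,4.5/5/-3,2.5/6/1}
  {\node[draw,fill=white,minimum width=13mm,inner sep=2pt] at (\x,\y) {$\tw$};}
\foreach \x in {1,...,6} {\node at (\x,-0.4) {\scriptsize $\x$};}
\end{tikzpicture}
\caption{The word $\tau_2=\sigma_4^3\sigma_3^3\sigma_2^2\sigma_3^{-3}\sigma_4^{-3}\sigma_2$ when $m=4$. The numbers in the boxes count half-twists. Only the lowest box involves two black strands.}
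\label{fig:tau}
\end{figure}

In $c_i$, the left blue strand travels past black strands from position $m+1$ to position $i+1$. In $\sigma_i^2$, it makes a full twist with the black strand in position $i$, and in $c_i^{-1}$ it travels back. Hence $c_i\sigma_i^2c_i^{-1}$ returns every strand to its initial position, and each of its crossings is between a blue strand and a black one. The same holds for its inverse. Erasing the blue strands from $\zeta$ therefore leaves exactly $w$, while erasing the black strands leaves two strands with no crossings. It follows that $\widehat\zeta=L\cup U$, where the blue component $U$ is an unknot.

Deleting the cubes which make up $c_i$ and $c_i^{-1}$ reduces $\tau_i^{\pm1}$ to $\sigma_i^{\pm3}$, which can then be deleted as well. So $\zeta$ is $3$-trivial, and Proposition~\ref{prop:count} gives
\[
\beta(L\cup U)=\mu(L\cup U)=\rk(L\cup U)=n.
\]
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:BKP}.\qed

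\begin{remark}
In the link constructed in \cite{BKP}, $b$ of the bridges belong to $L$ and $b-1$ to $U$. Theorem~\ref{thm:BKP} does not ask for this, but the same substitution provides it, even with an arbitrary link in place of $U$.

Let $L$ and $L'$ be plats on $m=2b$ black strands and $2b'$ blue strands, respectively. Placing $L'$ to the right of $L$ gives a word $w$ on $2b+2b'$ strands in which $\sigma_m^{\pm1}$ does not occur. Keep $c_i$ as above for $i<m$, and for $i>m$ put $c_i=\sigma_m^3\sigma_{m+1}^3\cdots\sigma_{i-1}^3$. The latter word carries the last black strand past blue strands to position $i$. In both cases $c_i\sigma_i^2c_i^{-1}$ returns every strand to its initial position and has only crossings between different colors. Substituting \eqref{eq:tau} into $w$ thus changes neither the black sublink nor the blue one, and it produces a $3$-trivial word. By Proposition~\ref{prop:count}, we have linked $L$ with $L'$ so that
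\[
\beta(L\cup L')=\mu(L\cup L')=\rk(L\cup L')=b+b'.
\]
Taking for $L'$ an unknot with $b'=b-1$ bridges gives Theorem~\ref{thm:BKP} again. The meridians at the caps now form a generating set of minimal size, exactly $b$ of whose elements are meridians of $L$.
\end{remark}

\end{document}
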